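\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\G{{\cal G}}
\def\D{{\cal D}}
\def\O{{\cal O}}
\def\A{{\cal A}}
\def\H{{\cal H}}
\def\L{{\cal L}}
\def\t{{\mathfrak t}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\z{{\mathfrak z}}
\def\ad{{\mathrm{ad}}}
\def\Ad{{\mathrm{Ad}}}
\def\ord{{\mathrm{ord}}}
\def\half{{\textstyle\frac12}}
\def\quarter{{\textstyle\frac14}}
\def\cyc{\hbox{cycl. perm.}}
\begin{document}

\begin{center}
{\Large\bf On global solutions of the dynamical Yang-Baxter equation of the chiral WZNW model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Poisson brackets of the chiral WZNW model are governed by a dynamical Yang-Baxter equation whose variable is the monodromy matrix. We determine all connected, conjugation invariant domains in a compact, simply connected simple group on which this equation is solvable: they are those that miss a wall of the Weyl alcove. Thus no global chiral Poisson bracket exists, not even a degenerate one. The same obstruction excludes every compact finite dimensional quasi-Poisson model of the chiral phase space. A real simple group carries a bounded global solution if and only if it is quasi-split. On every simply connected complex simple group of rank at least two we construct infinitely many inequivalent polynomial solutions that are not equivalent to any constant $r$-matrix, and we find all first order deformations of the standard solutions.
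\end{abstract}

\section{Introduction}

Dynamical $r$-matrices occur as structure functions in the Poisson brackets (PBs) of chiral conformal field theories, and they define Poisson groupoids \cite{EV}. The chiral field of the WZNW model takes values in a Lie group $G$ and satisfies $g(x+2\pi)=g(x)M$. Its PB is encoded by an `exchange $r$-matrix' $r(M)$ (see \cite{Gaw,BFP} and the review \cite{FHT}). Balog, Feh\'er and Palla \cite{BFP} showed that the Jacobi identity amounts to a dynamical Yang-Baxter equation on $G$. This is equation (\ref{ybe}) below, which we call the $G$-CDYBE. The Poisson-Lie version of the dynamical Yang-Baxter equation studied by Feh\'er and Marshall \cite{FM} is the special case in which $r$ is the sum of a constant and an equivariant function.

The dynamical solutions in these works are defined on a chosen domain $\check G\subset G$. We ask whether the chiral sector has a PB for \emph{all} monodromies, and whether such a PB must come from a constant $r$-matrix, that is, from a Poisson-Lie group. For compact or complex simple $G$ a global \emph{symplectic} form is impossible, because the Cartan 3-form is not exact \cite{Gaw}. This does not exclude degenerate PBs. Indeed, the constant $r$-matrices of Belavin and Drinfeld \cite{BD} give global PBs on complex groups. Compact groups have no constant solution \cite{CGR}, but they have many local dynamical ones. To our knowledge both questions have remained open.

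For compact groups we answer the first question completely, by finding the maximal invariant domains of solvability. The obstruction also rules out lattice versions of the chiral phase space that keep its quasi-Poisson structure \cite{BFPq} and have finitely many compact degrees of freedom. This contrasts with the lattice current algebras of \cite{AFS}, which rest on a constant $r$-matrix. For the other real forms we settle the question for bounded $r$. The answer to the second question is negative: the Belavin-Drinfeld list is accompanied by infinitely many new families of global solutions, labelled by dominant weights.

The closest antecedent of our obstruction is the theorem of Crainic, Fernandes and Mart\'\i nez Torres \cite{CFM} that Poisson manifolds of compact type are regular, which uses the Duistermaat-Heckman volume polynomial. Our leaves need not be compact. We replace the volume by the highest non-vanishing power of a cohomology class, and use the rank one reduction familiar from Schubert calculus \cite{BGG}.

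Section 2 recalls the equation and derives the obstruction. Real groups are treated in Section 3 (Theorems 1 and 2), and the new solutions in Section 4 (Theorem 3). Section 5 states what remains open.

\section{The $G$-CDYBE and an obstruction}

Let $G$ be a connected Lie group whose Lie algebra $\G$ has an invariant scalar product $\langle\ ,\ \rangle$, with dual bases $\{T_a\}$ and $\{T^a\}$. We write $\theta^L,\theta^R$ for the Maurer-Cartan forms and $\chi=\frac1{12}\langle\theta^L,[\theta^L,\theta^L]\rangle$ for the Cartan 3-form. In matrix notation, define the vector fields
\be
\D^\pm_X(M)=MX\pm XM,\qquad X\in\G .
\ee

\subsection{Recall of the equation}

Let $\check G\subset G$ be open and stable under conjugation. For a smooth map $r$ from $\check G$ to the antisymmetric operators on $\G$, put
\be
V_X=\half\D^+_X-\D^-_{r(M)X}.
\label{V}\ee
The $G$-CDYBE \cite{BFP} reads
\be
\langle[rX,rY]-(V_Xr)Y,Z\rangle+\cyc=-\quarter\langle[X,Y],Z\rangle
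\qquad\forall X,Y,Z\in\G .
\label{ybe}\ee
It guarantees the Jacobi identity of the exchange algebra
\be
\kappa\{g_1(x),g_2(y)\}=g_1(x)g_2(y)\bigl(r(M)+\half\,{\rm sign}(y-x)\,T_a\otimes T^a\bigr),
\ee
where $0<x,y<2\pi$ and $\kappa\neq0$ is a constant. For functions $f$ of the monodromy one has \cite{BFP}
\be
\kappa\{g(x),f(M)\}=g(x)\,T^a\,(V_{T_a}f)(M).
\label{gM}\ee
For constant $r$, (\ref{ybe}) is the modified classical Yang-Baxter equation. If $r$ is a suitable constant minus an equivariant function $R$, it becomes the equation of \cite{FM} for $R$. We make no equivariance assumption.

Let $S$ be a $G$-manifold with an equivariant map $\Phi:S\to G$, where $G$ acts on itself by conjugation. We shall use invariant 2-forms $\omega$ that satisfy the first two axioms of a quasi-Hamiltonian space \cite{AMM}:
\be
d\omega=-\Phi^*\chi,\qquad
\iota(X_S)\omega=\half\Phi^*\langle\theta^L+\theta^R,X\rangle .
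\label{qh}\ee

\medskip\noindent{\bf Lemma 1.}
{\em If $r$ solves (\ref{ybe}), the vector fields $V_X$ span a singular foliation of $\check G$. For a leaf $\O$, let $G$ act on $S=G\times\O$ by left multiplication on the first factor, and put $\Phi(q,M)=qMq^{-1}$. Then $\Phi$ is a submersion, and $S$ has an invariant 2-form satisfying (\ref{qh}).}

\medskip\noindent{\em Proof.}
Give the bundle $G\times(\G\oplus\G)$ the pairing $\langle X_1,Y_1\rangle-\langle X_2,Y_2\rangle$ and the anchor ${\sf a}(X_1,X_2)=MX_1-X_2M$. It is a Courant algebroid, isomorphic to $TG\oplus T^*G$ twisted by the Cartan form \cite{ABM,LM}. A Lagrangian subbundle is a Dirac structure if and only if its sections satisfy
\be
\langle[s_1,s_2],s_3\rangle+\bigl(\langle{\sf a}(s_1)s_2,s_3\rangle+\cyc\bigr)=0,
\label{cour}\ee
where the bracket is the pointwise one. The sections
\be
s_X=(\half X-rX,\,-\half X-rX)
\label{sX}\ee
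span a Lagrangian subbundle, and ${\sf a}(s_X)=V_X$. For them (\ref{cour}) is exactly (\ref{ybe}). Hence the $V_X$ span the foliation of a twisted Dirac structure, and each leaf has a 2-form $\beta$ with $d\beta=\chi|_\O$.

The double $G\times G=\{(q,M)\}$ of \cite{AMM} has a 2-form $\omega_D$ that is invariant under left multiplication of $q$, obeys the second equation in (\ref{qh}), and satisfies $d\omega_D=-\Phi^*\chi+M^*\chi$. Take $\omega=\omega_D-\beta$. Finally, the $V_X$ and the $\D^-_X$ together span the $\D^\pm_X$, and therefore span $T_MG$. So $\Phi$ is a submersion. {\em Q.E.D.}

\subsection{Derivation of the obstruction}

Let $(S,\Phi,\omega)$ be any finite dimensional $G$-manifold satisfying (\ref{qh}), with $\Phi$ a submersion. Let $K\subset G$ be a compact connected subgroup that acts locally freely on $S$. We assume that its Lie algebra is simple and that the scalar product is nondegenerate on it. Fix a maximal torus $T\subset K$, a closed Weyl alcove $\A\subset\t$, and an element $a\in G$ commuting with $K$. The \emph{walls} are the closed facets of $\A$. For $\xi\in\A$ set
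\be
Z_\xi=\Phi^{-1}(ae^\xi).
\ee
Let $\xi(\tau)$, $0\le\tau\le1$, be a line segment in $\A$, and put $\gamma(\tau)=ae^{\xi(\tau)}$. We call the segment \emph{liftable} if
\be
S_\gamma=\{(s,\tau)\,|\,\Phi(s)=\gamma(\tau)\}\longrightarrow[0,1]
\ee
is a $T$-equivariantly trivial bundle.

\medskip\noindent{\bf Lemma 2.}
{\em If $Z_{\xi_0}\neq\emptyset$, then some wall of $\A$ cannot be reached from $\xi_0$ by a chain of liftable segments.}

\medskip\noindent{\em Proof.}
We use equivariant de Rham cohomology with complex coefficients \cite{GS}. Write $\xi^\flat=\langle\xi,\cdot\,\rangle\in\t^*$. On $S_\gamma$, (\ref{qh}) gives $d\omega=0$ and $\iota(X_S)\omega=\langle d\xi,X\rangle$ for $X\in\t$. Thus $\omega+\xi^\flat$ is $T$-equivariantly closed.

Let $P=\bigoplus_dP_d$ be the polynomial ring generated by $\t^*$ and one more linear variable $u$. Define a homomorphism
\be
P\longrightarrow H_T(Z_\xi)
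\label{hom}\ee
by the usual map on $\t^*$ and by $u\mapsto[\omega+\xi^\flat]$. Along a liftable segment it factors through $H_T(S_\gamma)$, which restricts isomorphically to each fibre. Hence the kernel $I$ of (\ref{hom}) is the same at all points that can be reached from $\xi_0$.

We have $1\notin I$, since $Z_{\xi_0}\neq\emptyset$. Also $P_d\subset I$ for large $d$, since $T$ acts locally freely on the finite dimensional manifold $Z_{\xi_0}$. Let $d$ be the largest degree with $P_d\not\subset I$. The $d$-th powers of the elements $u-\zeta^\flat$ span $P_d$. Therefore
\be
Q:\t\to P_d/I_d,\qquad Q(\zeta)=(u-\zeta^\flat)^d\ \bmod I
\ee
is a \emph{non-zero} polynomial map.

Suppose that a point $\xi$ of a wall can be reached. Let $\alpha$ be the root of this wall and $s$ the affine reflection in it. The subgroup $K_\alpha$ generated by $T$ and the rank one subgroup of $\alpha$ commutes with $ae^\xi$, so it acts on $Z_\xi$. Since $K_\alpha/T=S^2$, the ring $H_T(Z_\xi)$ is a free module over $H_{K_\alpha}(Z_\xi)$ with basis $1,\alpha$. By (\ref{qh}) the restriction of $\omega$ to $Z_\xi$ is closed and $K_\alpha$-basic. Hence the image of $u-\xi^\flat$ lies in $H_{K_\alpha}(Z_\xi)$.

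Let $\sigma$ be the automorphism of $P$ that fixes $u-\xi^\flat$ and acts on $\t^*$ by the linear reflection of $\alpha$. Every $p\in P$ is uniquely of the form $p_0+\alpha p_1$ with $\sigma$-invariant $p_0,p_1$. The images of $p_0,p_1$ lie in $H_{K_\alpha}(Z_\xi)$, and so
\be
p\in I\quad\Longleftrightarrow\quad p_0\in I\ \hbox{ and }\ p_1\in I.
\label{split}\ee
If $p\in P_d$, then $\alpha p=\alpha^2p_1+\alpha p_0$ belongs to $I$ by the choice of $d$. Now (\ref{split}) gives $p_0\in I$, that is, $\sigma p\equiv-p$ modulo $I$. Since $\sigma(u-\zeta^\flat)=u-(s\zeta)^\flat$, we obtain
\be
Q(s\zeta)=-Q(\zeta).
\ee
If every wall could be reached, $Q$ would be anti-invariant under the affine Weyl group. It would be periodic under the coroot lattice, hence constant, and hence zero. This is a contradiction. {\em Q.E.D.}

\section{Solutions on real groups}

\subsection{Compact groups}

Let $G$ be compact, simple and simply connected, so that $\A$ parametrizes its conjugacy classes. Denote the walls by $W_0,\dots,W_l$, and define the open sets
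\be
G_k=\{qe^\xi q^{-1}\,|\,q\in G,\ \xi\in\A\setminus W_k\}.
\ee

The chiral phase space is a quasi-Poisson $G$-space. The action is free and the moment map is given by the monodromy \cite{BFPq}. Its finite dimensional analogues are the Hamiltonian quasi-Poisson manifolds of \cite{AKM} with a free action. These are not required to be nondegenerate.

\medskip\noindent{\bf Theorem 1.}
{\em Let $\check G\subset G$ be non-empty, open, connected and stable under conjugation.

(a) The $G$-CDYBE has a smooth real solution on $\check G$ if and only if $\check G\subset G_k$ for some $k$. In particular, it has no solution on $G$.

(b) Let $N\neq\emptyset$ be a finite dimensional Hamiltonian quasi-Poisson $G$-manifold with a locally free action, whose moment map is a proper map $N\to\check G$. Then $\check G\subset G_k$ for some $k$. In particular, $N$ cannot be compact.}

\medskip\noindent{\em Proof.}
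The set $\Omega=\{\xi\in\A\,|\,e^\xi\in\check G\}$ is connected and relatively open in $\A$. Any two of its points are therefore joined by a chain of segments in $\Omega$. We apply Lemma 2 with $K=G$ and $a=e$. For the necessity in (a), and for (b), it is enough to find a non-empty $S$ over $\check G$ for which every segment in $\Omega$ is liftable. Write $\dot\gamma=\gamma v$ with $v\in\t$.

In case (a) take $S=G\times\O$ from Lemma 1. Put $M=q^{-1}\gamma(\tau)q$ and $w=\Ad_{q^{-1}}v$. For any curve $q(\tau)$ we have
\be
\dot M=\half\D^+_w+\D^-_{q^{-1}\dot q},
\label{Mdot}\ee
because $w$ commutes with $M$. Along the solutions of
\be
q^{-1}\dot q=-r(M)w
\label{ode}\ee
we thus have $\dot M=V_w$, so $M$ stays in its leaf. The flow of (\ref{ode}) exists on $[0,1]$ by compactness, and it commutes with left multiplication by $T$. It trivializes $S_\gamma$.

In case (b) we use the following facts from \cite{AKM}. The Hamiltonian vector fields and the generators of the action span a singular foliation of $N$. Its leaves are quasi-Hamiltonian $G$-spaces. Let $S$ be one of them. On each leaf the image of $d\Phi$ is the annihilator of the stabilizer algebra \cite{AMM}, so $\Phi$ is a submersion on each leaf. Consequently the natural equivariant bundle map $T^*N\oplus\G\to\Phi^*TG$ is onto, and it has an equivariant right inverse. This lifts $\dot\gamma$ to a $T$-invariant vector field on $N_\gamma$ whose flow preserves the leaves. Since $N_\gamma$ is compact, the flow exists on $[0,1]$. It trivializes $S_\gamma$.

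It remains to construct a solution on $G_k$. Let $\xi_k$ be the vertex opposite to $W_k$, and let $H$ be the centralizer of $e^{\xi_k}$, with Lie algebra $\H$. The set $U=\Ad_H\bigl((\A\setminus W_k)-\xi_k\bigr)$ is open in $\H$, and $[q,y]\mapsto qe^{\xi_k}e^yq^{-1}$ identifies $G\times_HU$ with $G_k$ (see \cite{AMM}). For $y\in U$ and $M=e^{\xi_k}e^y$, the eigenvalues of $\ad_y$ on $\H$ have modulus less than $2\pi$, and $\Ad_M-1$ is invertible on $\H^\perp$. Hence
\be
r(M)=\begin{cases}
\half\coth(\half\ad_y)-(\ad_y)^{-1}&\hbox{on }\H,\\[2pt]
\half(\Ad_M+1)(\Ad_M-1)^{-1}&\hbox{on }\H^\perp
\end{cases}
\label{star}\ee
extends to a smooth equivariant function on $G_k$. For $H=G$ it is the canonical solution of \cite{BFP,FM}.

It suffices to check (\ref{ybe}) at $M=e^\xi$ with $\xi$ in the interior of $\A$. There $r$ vanishes on $\t$, and on root vectors $rE_\alpha=(\theta_\alpha-c_\alpha)E_\alpha$. Here $\theta_\alpha=\half\coth\half\alpha(\xi)$, while $c_\alpha=1/\alpha(\xi-\xi_k)$ for the roots of $\H$ and $c_\alpha=0$ for the others. One has $V_{E_\alpha}=c_\alpha\D^-_{E_\alpha}$, and equivariance gives $\D^-_Xr=[r,\ad_X]$. By $T$-invariance only two kinds of triples $(X,Y,Z)$ give non-trivial conditions. These are $(E_\alpha,E_{-\alpha},Z)$ with $Z\in\t$, and $(E_\alpha,E_\beta,E_\delta)$ with $\alpha+\beta+\delta=0$. They yield
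\be
\theta_\alpha'+\theta_\alpha^2-c_\alpha'-c_\alpha^2=\quarter,
\qquad
(\theta_\alpha\theta_\beta-c_\alpha c_\beta)+\cyc=-\quarter,
\ee
where the prime is the derivative with respect to $\alpha(\xi)$. In both equations the $\theta$-terms alone give the right hand side. Clearly $c_\alpha'+c_\alpha^2=0$. The cyclic sum of $c_\alpha c_\beta$ also vanishes, because $\H$ has either all three of the roots $\alpha,\beta,\delta$ or at most one of them. {\em Q.E.D.}

\medskip\noindent{\em Remark 1.}
Suppose that $e\in\check G$. The flow (\ref{ode}) shows that every leaf contains $e$, so there is only one leaf. Thus the $V_X$ span the tangent space everywhere on $\check G$, for every solution.

\medskip\noindent{\em Remark 2.}
Theorem 1(b) fails for tori: a rotation of a symplectic 2-torus is free and has a circle valued moment map. The chiral WZNW phase space itself escapes Lemma 2 by being infinite dimensional.

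\subsection{The other real forms}

Let now $G$ be a connected real simple Lie group with finite centre. Choose a Cartan decomposition $\G={\mathfrak u}\oplus{\mathfrak p}$ and a maximal abelian subspace ${\mathfrak a}\subset{\mathfrak p}$. Let ${\mathfrak m}$ be the centralizer of ${\mathfrak a}$ in the compact subalgebra ${\mathfrak u}$, and put $\z={\mathfrak m}\oplus{\mathfrak a}$. The restricted roots give $\G=\n_-\oplus\z\oplus\n_+$. Recall that $G$ is called quasi-split if ${\mathfrak m}$ is abelian.

\medskip\noindent{\bf Theorem 2.}
{\em The $G$-CDYBE has a bounded smooth real solution on the whole of $G$ if and only if $G$ is quasi-split.}

\medskip\noindent{\em Proof.}
If $\z$ is abelian, the operator equal to $\mp\half$ on $\n_\pm$ and to zero on $\z$ is a constant solution.

Suppose that ${\mathfrak m}$ is not abelian and that $r$ is a bounded solution. Then $\G$ is absolutely simple, so we may take the scalar product to be the Killing form. Choose a connected subgroup $K$ with Lie algebra $su(2)\subset{\mathfrak m}$. Put $a=e^{X_0}$ with $X_0\in{\mathfrak a}$ regular, and let $\O$ be the leaf through $a$. The alcove of $K$ is a single segment. We show that it is liftable for $S=G\times\O$, which contradicts Lemma 2.

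Keep the notation $\gamma,v,M,w$ of the previous proof, and put $\z_q=\Ad_{q^{-1}}\z$. Let $|Y|$ be the Hilbert-Schmidt norm of $\ad_Y$ defined by the Cartan involution. For $Y\in\z$ the operator $\ad_Y$ is normal, so $|\Ad_{q^{-1}}Y|\ge|Y|$ by Schur's inequality. Hence the functional $\langle w,\cdot\,\rangle$ on $\z_q$ has norm at most $|v|$. Let $X$ be the element of least norm in $w+\z_q^\perp$, where $\perp$ refers to the Killing form. It depends smoothly on $q$, and $|X|\le|v|$.

On $\z_q^\perp$ the operator $\Ad_M$ has no eigenvalue of modulus one. We can therefore consider the equation
\be
q^{-1}\dot q=\half(\Ad_M-1)^{-1}(\Ad_M+1)(X-w)-r(M)X .
\label{ode2}\ee
By (\ref{Mdot}), its solutions satisfy
\be
\dot M=V_X=M(\half X-rX)+(\half X+rX)M .
\ee
So $M$ stays in its leaf. It also stays in a compact subset of $G$, since the coefficients on the right are bounded.

The moduli of the eigenvalues of $\Ad_M$ are those of $\Ad_a$. The spectral projections belonging to these moduli are then bounded along the solution, as contour integrals over fixed circles show. The operator $\ad(\Ad_{q^{-1}}X_0)$ is a fixed linear combination of these projections, so it is bounded as well. The adjoint orbit of $X_0$ is closed, and its stabilizer is $\exp{\mathfrak a}$ times a compact group. It follows that $q$ stays in $(\exp{\mathfrak a})\,C$ for some compact set $C$.

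The right hand side of (\ref{ode2}) is unchanged when $q$ is multiplied on the left by an element of $T\exp{\mathfrak a}$. It is therefore bounded along each solution. Thus the flow exists on $[0,1]$, and it trivializes $S_\gamma$ equivariantly. {\em Q.E.D.}

\section{A family of polynomial solutions}

In this section $G$ is a simply connected complex simple group of rank at least two, and $r$ is holomorphic. Write $\G=\n_-\oplus\h\oplus\n_+$, identify $\h^*$ with $\h$, and normalize the root vectors by $\langle E_\alpha,E_{-\alpha}\rangle=1$. Let $\alpha_k$, $s_k$ and $\omega_k$ be the simple roots, the simple reflections and the fundamental weights. Put $\rho=\sum_k\omega_k$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$. Every antisymmetric operator $A$ on $\h$ defines a \emph{standard} constant solution
\be
r_A=\mp\half\ \hbox{ on }\n_\pm,\qquad r_A=A\ \hbox{ on }\h .
\ee

We first say when two solutions are the same. A field redefinition $g(x)\mapsto g(x)q(M)$ changes the monodromy by $\Theta(M)=q(M)^{-1}Mq(M)$. If $\Theta$ is biholomorphic, the redefinition takes a solution $r$ into another solution $r'$. A right translation of $g$ by $Y\in\G$ becomes a right translation by $\Ad_{q^{-1}}Y+q^{-1}\D^-_Yq$, which depends linearly and invertibly on $Y$. By (\ref{gM}) we then have
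\be
d\Theta_M(V_X)=V'_{U(M)X}
\label{equiv}\ee
with a holomorphic map $U:G\to GL(\G)$. We call $r$ and $r'$ \emph{equivalent} if (\ref{equiv}) holds for \emph{some} biholomorphism $\Theta$ of $G$ and some such $U$. This includes all field redefinitions and all automorphisms of $G$ that preserve the scalar product.

Let $\Delta_{\mu,\nu}$ be the generalized minor \cite{FZ}, that is, the matrix element of a fundamental representation between the extremal weights $\mu$ (row) and $\nu$ (column). Fix $i\neq j$ and a dominant weight $\lambda=\sum_k\lambda_k\omega_k$, and set
\be
\Delta_k=\Delta_{\omega_k,\omega_k},\qquad
p_i=\Delta_{\omega_i,s_i\omega_i},\qquad
p_j=\Delta_{s_j\omega_j,\omega_j},\qquad
m_k=\lambda_k+1 .
\ee
Define a function $\varphi$ and an antisymmetric operator $b$ by
\be
\varphi=p_i^{\lambda_i}\,p_j^{\lambda_j}\prod_{k\neq i,j}\Delta_k^{\lambda_k},
\qquad
bX=\langle E_{-\alpha_i},X\rangle E_{\alpha_j}-\langle E_{\alpha_j},X\rangle E_{-\alpha_i}.
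\ee
Up to sign, $\varphi$ is the matrix element of the irreducible module $L_\lambda$ with row weight $s_j\lambda$ and column weight $s_i\lambda$. We call $(i,j,\lambda)$ \emph{resonant} for $A$ if
\be
A(m_i\alpha_i-m_j\alpha_j)=\lambda-\half(m_i\alpha_i+m_j\alpha_j).
\label{res}\ee
Such an $A$ exists exactly when the right hand side is orthogonal to $m_i\alpha_i-m_j\alpha_j$. This means that
\be
m_i\langle\alpha_i,\alpha_i\rangle=m_j\langle\alpha_j,\alpha_j\rangle ,
\ee
which holds for infinitely many $\lambda$ for every pair $i\neq j$.

\medskip\noindent{\bf Theorem 3.}
{\em (a) If $(i,j,\lambda)$ is resonant for $A$, then for every $\epsilon\in{\mathbb C}$
\be
r(M)=r_A+\epsilon\,\varphi(M)\,b
\label{new}\ee
solves the $G$-CDYBE on the whole of $G$.

(b) Let ${\cal R}$ be a finite dimensional space of polynomial maps $G\to{\rm End}(\G)$. There are only finitely many $\lambda$ for which a solution (\ref{new}) with $\epsilon\neq0$ is equivalent to a solution in ${\cal R}$. Hence, apart from finitely many $\lambda$, these solutions are not equivalent to any constant $r$-matrix, and they form infinitely many equivalence classes.

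(c) Every polynomial first order deformation of $r_A$ is the sum of a change of $A$, an infinitesimal field redefinition, and a unique linear combination of the terms $\varphi b$ belonging to the triples resonant for $A$.}

\medskip\noindent{\em Proof.}
For $r=r_A$ the sections (\ref{sX}) span a Lie subalgebra $\L\subset\G\oplus\G$. We identify $\L$ with $\G$, so that its bracket is $[X,Y]_A=-[r_AX,Y]-[X,r_AY]$. In $\L$ the subalgebras $\n_+$ and $\n_-$ commute, and carry the original and the opposite bracket, respectively. For $H\in\h$ put $H_\pm=(\half\pm A)H$. For $\alpha>0$ we have
\be
[H,E_\alpha]_A=\alpha(H_-)E_\alpha,\qquad
[H,E_{-\alpha}]_A=\alpha(H_+)E_{-\alpha}.
\ee
The algebra $\L$ acts on ${\mathbb C}[G]$ by the vector fields (\ref{V}) of $r_A$. For $X=X_-+H+X_+$ they are
\be
V^0_X=(X_-+H_+)M+M(H_-+X_+).
\label{V0}\ee
Insert $r=r_A+\epsilon B(M)$ into (\ref{ybe}), and put $\beta(X,Y)=\langle BX,Y\rangle$. The term of order $\epsilon$ is
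\be
\beta([X,Y]_A,Z)-V^0_X\beta(Y,Z)+\cyc=-(d\beta)(X,Y,Z),
\label{lin}\ee
where $d$ is the Chevalley-Eilenberg differential of $\L$ with values in ${\mathbb C}[G]$.

\medskip
(a) For $B=\varphi b$ the term of order $\epsilon^2$ is
\be
\varphi^2\langle[bX,bY],Z\rangle+\varphi\,(\D^-_{bX}\varphi)\langle bY,Z\rangle+\cyc
\ee
The first part vanishes because $[E_{-\alpha_i},E_{\alpha_j}]=0$. The cyclic sum of the second part is an alternating 3-form on the two dimensional space $\G/\ker b$, so it vanishes too. It remains to show that $d\beta=0$.

Here $\beta=\varphi\,e^*\wedge f^*$, where $e^*$ and $f^*$ are the coordinates along $E_{\alpha_i}$ and $E_{-\alpha_j}$. These covectors vanish on the derived algebra of $\n_+\oplus\n_-\subset\L$. The function $\varphi$ is annihilated by $V^0_X$ for every root vector $X$ other than $E_{\alpha_i}$ and $E_{-\alpha_j}$. So the only components of $d\beta$ that can be non-zero are
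\be
d\beta(H,E_{\alpha_i},E_{-\alpha_j})
=\bigl((s_i\cdot\lambda)(H_-)+(s_j\cdot\lambda)(H_+)\bigr)\varphi .
\label{wt}\ee
Since $s_k\cdot\lambda=\lambda-m_k\alpha_k$, the vanishing of (\ref{wt}) for all $H$ is precisely (\ref{res}).

\medskip
(b) For a solution $r$ define $h_r(M)=\det(X\mapsto M^{-1}V_X)$, so that $h_r(e)=1$. For a holomorphic function $h\not\equiv0$ on $G$ put
\be
\vartheta(h)=\sup_\gamma\frac{\ord\,(dh\circ\gamma)}{\ord\,(h\circ\gamma)} .
\ee
The supremum is over germs of holomorphic arcs with $h(\gamma(0))=0$ and $h\circ\gamma\not\equiv0$, and $dh\circ\gamma$ is the full differential, viewed as an arc in $T^*G$. We set $\vartheta(h)=0$ if $h$ has no zeros. The chain rule gives $\ord(dh\circ\gamma)<\ord(h\circ\gamma)$. Hence $\vartheta$ is unchanged when $h$ is multiplied by a nowhere vanishing function. By (\ref{equiv}), $\vartheta(h_r)$ depends only on the equivalence class of $r$.

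The effective \L{}ojasiewicz inequality \cite{DK} states the following. A real polynomial $F$ of degree $D\geq2$ in $n$ variables satisfies $|\nabla F|\ge c\,|F|^{\varrho}$ near each of its zeros, with some $c>0$ and $\varrho=1-D^{-1}(3D-3)^{1-n}$. For $r\in{\cal R}$, the functions $h_r$ and all their translates lie in one finite dimensional subspace of ${\mathbb C}[G]$. In Gauss coordinates near $e$, the elements of this subspace are polynomials of bounded degree divided by a fixed non-vanishing monomial. Applying the inequality to the squared moduli of these polynomials, we obtain
\be
\vartheta(h_r)\le\vartheta_{\cal R}<1\qquad\hbox{for all solutions }r\in{\cal R}.
\label{upper}\ee

We next compute $h_r$ for (\ref{new}). Let $M=n_-tn_+$ lie in the big cell. By (\ref{V0}), the map $X\mapsto\Ad_{n_+}(M^{-1}V^0_X)$ has determinant $t^{2\rho}=\prod_k\Delta_k^2$. We may thus define an operator $\Pi$ by $V^0_{\Pi Y}=\D^-_Y$. The element $s_{\Pi Y}-(Y,Y)$, formed with $r_A$, lies in the kernel of the anchor, which is isotropic. Hence $\langle\Pi Y,Y\rangle=0$, so $\Pi$ is antisymmetric. Since $V_X=V^0_{(1-\epsilon\varphi\Pi b)X}$ and $b$ has rank two,
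\be
h_r=\bigl(1+\epsilon\varphi\,\langle\Pi E_{-\alpha_i},E_{\alpha_j}\rangle\bigr)^2\prod_k\Delta_k^2 .
\ee
Write $\Pi E_{-\alpha_i}=X_-+H+X_+$. Its defining equation is
\be
\Ad_{n_-^{-1}}(X_-+E_{-\alpha_i}+H_+)+\Ad_{tn_+}(H_-+X_+-E_{-\alpha_i})=0 .
\ee
Let $x$ be the coefficient of $E_{\alpha_i}$ in $\log n_+$, and $y$ that of $E_{-\alpha_j}$ in $\log n_-$. The $\h$-component of this equation gives $H=x\alpha_i$. The $E_{-\alpha_j}$-component then gives
\be
\langle\Pi E_{-\alpha_i},E_{\alpha_j}\rangle
=xy\,\langle(\half+A)\alpha_i,\alpha_j\rangle
=-\frac{\langle\alpha_j,\alpha_j\rangle}{2m_i}\,xy ,
\ee
where the last step follows by pairing (\ref{res}) with $\alpha_j$. Now $x$ and $y$ are non-zero multiples of $p_i/\Delta_i$ and $p_j/\Delta_j$. Therefore, on all of $G$,
\be
h_r=(\Delta_i\Delta_j+c\,\epsilon\,\psi)^2\prod_{k\neq i,j}\Delta_k^2,
\qquad
\psi=p_i^{m_i}p_j^{m_j}\prod_{k\neq i,j}\Delta_k^{\lambda_k},
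\label{hr}\ee
with a constant $c\neq0$.

Let $\Sigma$ be the closure of the Bruhat cell $B_-s_js_iB_+$. It is irreducible, and $\Delta_i$ and $\Delta_j$ vanish on it. The functions $p_i$, $p_j$ and $\Delta_k$ $(k\neq i,j)$ are non-zero at a representative of $s_js_i$. They all vanish at a representative $\dot w_0\in\Sigma$ of the longest Weyl group element. For $p_i$ and $p_j$ this holds because $s_k\omega_k$ is never antidominant in rank at least two. Choose an arc $\gamma$ in $\Sigma$ through $\dot w_0$ on which none of these functions vanishes identically. Their orders along $\gamma$ lie between $1$ and some constant $C$, and neither $\gamma$ nor $C$ depends on $\lambda$, $A$ or $\epsilon$.

Both $\Delta_i\Delta_j$ and its differential vanish along $\gamma$. For $\epsilon\neq0$, (\ref{hr}) therefore shows that along $\gamma$
\be
\frac{dh_r}{h_r}=2\,\frac{d\psi}{\psi}+2\sum_{k\neq i,j}\frac{d\Delta_k}{\Delta_k}.
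\ee
This has a pole of order at most $C$, while $\ord(h_r\circ\gamma)\ge2+\sum_k\lambda_k$. Thus
\be
\vartheta(h_r)\ge1-\frac{C}{2+\sum_k\lambda_k},
\ee
which is compatible with (\ref{upper}) for only finitely many $\lambda$. The last sentence of (b) follows by taking for ${\cal R}$ the constant maps, or the span of finitely many solutions.

\medskip
(c) By (\ref{lin}), the first order deformations are the 2-cocycles of $\L$ with values in ${\mathbb C}[G]$. The redefinition $q=1+\epsilon\eta(M)$ changes $\beta$ by $V^0_X\langle\eta,Y\rangle-V^0_Y\langle\eta,X\rangle-\langle\eta,[X,Y]_A\rangle$, which is a general coboundary. So we must compute $H^2(\L,{\mathbb C}[G])$. Since $\h$ acts semisimply,
\be
H^\bullet(\L,{\mathbb C}[G])\simeq\wedge^\bullet\h^*\otimes
\bigoplus_\lambda\bigl(H^\bullet(\n_-,L_\lambda^*)\otimes H^\bullet(\n_+,L_\lambda)\bigr)^{\h}.
\ee
By Kostant's theorem \cite{Kos}, $H^k(\n_+,L_\lambda)$ is a sum of lines of weight $w\cdot\lambda$, one for each Weyl group element $w$ of length $k$. The line of $s_i$ is represented by $e^*$ times a vector of weight $s_i\lambda$. The corresponding statements hold for $\n_-$.

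On the line labelled by $(w,w')$, an element $H\in\h$ acts by $\lambda'(H_-)+\lambda''(H_+)$, where $\lambda'=w\cdot\lambda$ and $\lambda''=w'\cdot\lambda$. This line is $\h$-invariant exactly when
\be
A(\lambda'-\lambda'')=-\half(\lambda'+\lambda'').
\label{inv}\ee
By the antisymmetry of $A$, (\ref{inv}) forces $\lambda'$ and $\lambda''$ to have the same length. For $w\neq1$ the weight $w\cdot\lambda$ is strictly longer than $\lambda$. So $w=1$ if and only if $w'=1$. Moreover, if $w=w'$, then (\ref{inv}) gives $w\cdot\lambda=0$, whence $w=1$ and $\lambda=0$.

In degree two there remain only $\wedge^2\h^*$, which consists of the changes of $A$, and the pairs $(s_i,s_j)$ with $i\neq j$. For these pairs (\ref{inv}) is (\ref{res}), and the representing cocycle is $\varphi\,e^*\wedge f^*$. {\em Q.E.D.}

\medskip\noindent{\em Remark 3.}
For $\lambda=0$, (\ref{new}) is the Belavin-Drinfeld $r$-matrix that matches one simple root with another of the same length. For $\lambda\neq0$ the two roots may have different lengths. Thus $B_2$ and $G_2$, which have no non-trivial Belavin-Drinfeld triples, also carry infinitely many new solutions. For $SL(3)$ with the trace form, $A=0$ and $\lambda=\omega_1+\omega_2$ give
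\be
r(M)=r_0+\epsilon\,M_{12}\,(M^{-1})_{32}\,E_{21}\wedge E_{23}.
\ee
When $A$ and $\epsilon$ are real, (\ref{new}) restricts to a real solution on the split real form.

\section{Discussion}

The local theory of \cite{BFP,FM} works in the same way for all groups with an invariant scalar product, but the global theory depends strongly on the real form. For a compact group one must discard the monodromies on a wall of the alcove, and Theorem 1(b) shows that adding finitely many compact degrees of freedom does not help. For complex groups, global consistency does not force the exchange $r$-matrix to be constant. By the construction in \cite{BFP}, each solution (\ref{new}) also defines a Poisson groupoid over the whole of $G$.

Formula (\ref{hr}) explains the new solutions geometrically. They smooth the crossing $\Delta_i\Delta_j=0$ in the degeneracy divisor of $r_A$ by a monomial in the generalized minors. Smoothings of this type are known in log symplectic geometry \cite{MPS}. For Poisson deformations related to the constant Belavin-Drinfeld bivectors, see \cite{LV}.

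Two questions are left open. We do not know whether a non-compact group that is not quasi-split can carry an unbounded global solution. Nor have we classified all polynomial solutions on complex groups. Theorem 3(c) describes them only to first order near the standard ones, and the next step is to decide when several resonances can be switched on together.

\end{document}
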